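\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\sgn{\operatorname{sgn}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}\def\GL{\mathrm{GL}}
\def\M{\mathcal{M}}\def\F{\mathcal{F}}\def\hh{\mathfrak{H}}
\def\G{\Gamma}\def\DD{\Delta}\def\dd{\delta}
\def\a{\alpha}\def\g{\gamma}\def\eps{\varepsilon}
\def\sm#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The refined Kronecker-Hurwitz relation]{A telescoping proof of the\\
refined Kronecker-Hurwitz class number relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Popa and Zagier's refinement of the Kronecker-Hurwitz class number
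relation by means of an identity between signs which makes the sum over each
coset telescope. Their tessellation of a half-plane follows as a corollary.
\end{abstract}
\maketitle

\section{The class number relation and its refinement}\label{S1}

The subject of this note is a refinement, due to Popa and Zagier~\cite{PZ1},
of a nineteenth-century identity \cite{G,H,K}.

\begin{theorem}[Kronecker, Gierster, Hurwitz]\label{T1}
Every positive integer $n$ satisfies
\[
\sum_{t^2\le 4n}H(4n-t^2)\;=\;\sum_{\substack{\dd\dd'=n\\ \dd,\,\dd'>0}}\max(\dd,\dd')\;.
\]
\end{theorem}

\noindent In this formula $H(0)=-1/12$, while for $D>0$ the number $H(D)$ counts
the classes under $\G=\PSL_2(\Z)$ of positive definite integral binary quadratic
forms of discriminant~$-D$, a class with stabilizer of order $e$ having
weight~$1/e$.

Consider the following two regions of the upper half-plane $\hh$:
\[
\F=\{z : |\Re z|\le \tfrac12,\ |z|\ge1\}\;,\qquad
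\F^-=\{z\in\F : \Re z\le 0\}\;.
\]
Write $\chi(z)$ and $\chi^-(z)$ for the fraction of the full angle at $z$ that
they occupy. Thus $\chi^-$ is $1$ inside $\F^-$, $0$ outside, and $1/2$ on the
boundary, except that $\chi^-(i)=1/4$ and $\chi^-(e^{2\pi i/3})=1/6$. We have
$\chi(z)=\chi^-(z)+\chi^-(-\bar z)$.

Let $\M_n$ consist of the integral $2\times2$ matrices of determinant $n$, taken
up to sign, and let $z_N\in\hh$ denote the fixed point of an elliptic matrix $N$.
An elliptic $N=\sm abcd\in\M_n$, normalized by $c>0$, amounts to an integer
$t=a+d$ with $t^2<4n$ together with a positive definite form
$cX^2+(d-a)XY-bY^2$ of discriminant $t^2-4n$, whose root in $\hh$ is $z_N$.
Since $\F$ is a fundamental domain for $\G$, the values of $\chi$ at the roots of
the forms in a class add up to the weight of that class. Hence
\begin{equation}\label{E1}
\sum_{t^2<4n}H(4n-t^2)\;=\;\sum_{\substack{N\in\M_n\\ N\text{ elliptic}}}\chi(z_N)\;.
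\end{equation}
The set $\M_n$ is the disjoint union of the cosets $\sm{\dd'}\beta0\dd\G$, where
$\dd,\dd'>0$, $\dd\dd'=n$ and $0\le\beta<\dd'$; here $\dd$ is the greatest common
divisor of the bottom row of any matrix in the coset. The refinement gives the
contribution of each coset to~\eqref{E1}.

\begin{theorem}[Popa, Zagier]\label{T2}
If $K=\sm{\dd'}\beta0\dd\G$ is one of these cosets, then
\[
\sum_{\substack{N\in K\\ N\text{ elliptic}}}\chi(z_N)\;=\;1+\sgn(\dd'-\dd)+
\begin{cases}1/6&\text{if $K=\sqrt n\,\G$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\noindent Here and below $\sgn0=0$. To recover Theorem~\ref{T1}, add these
formulas: the sum of $\dd'\bigl(1+\sgn(\dd'-\dd)\bigr)$ over $\dd\dd'=n$ equals
that of $\max(\dd,\dd')$, and for square $n$ the extra $1/6$ cancels the two
terms $H(0)$.

The strongest form of the result concerns real matrices and the smaller
region~$\F^-$. For $N\in\GL_2^+(\R)$ put
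\[
\a(N)=\begin{cases}\chi^-(z_N)&\text{for $N$ elliptic,}\\
-1/12&\text{for $N$ scalar,}\\ 0&\text{in all other cases.}\end{cases}
\]
This weight does not change when $N$ is multiplied by a nonzero real number.

\begin{theorem}[Popa, Zagier]\label{T3}
Let $x,y$ be real numbers with $y>0$, and let $M=\sm yx01$. Then
\[
\sum_{\g\in\G}\a(M\g)\;=\;\frac{1+\sgn(y-1)}2\;.
\]
\end{theorem}

\noindent Theorem~\ref{T2} is deduced from this as in \cite{PZ1}. The automorphism
$N=\sm abcd\mapsto N^*=\sm a{-b}{-c}d$ preserves $\G$, so it takes $K$ to the coset
$K^*=\sm{\dd'}{-\beta}0\dd\G$. Theorem~\ref{T3}, applied to $K$ and $K^*$ with
$y=\dd'/\dd$, gives
\[
\sum_{N\in K}\bigl(\a(N)+\a(N^*)\bigr)\;=\;1+\sgn(\dd'-\dd)\;.
\]
The summand is $\chi(z_N)$ for elliptic $N$, because $z_{N^*}=-\bar z_N$. It is
$-1/6$ for the scalar matrix, which is present only when $K=\sqrt n\,\G$, and it
is $0$ otherwise.

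The only earlier proof of Theorem~\ref{T3} known to us is the one in \cite{PZ1}.
It first tessellates a half-plane by an induction over the words in the free
product $\G\cong\Z/2*\Z/3$, and then adds up the weights for each possible
position of $(x,y)$ in the tessellation. The later paper \cite{PZ2} obtains
Theorem~\ref{T1}, with a different refinement, from the construction of a special
Hecke operator, and describes the proof in \cite{PZ1} as the simpler of the two.

Our argument replaces $\a$ by an explicit function $f$ whose values cancel in
pairs. It needs no tessellation, no induction and no presentation of $\G$, and it
treats all $(x,y)$ alike. Two of its ingredients are borrowed. Working modulo
two-term and three-term relations is the basic technique for modular symbols and
period polynomials \cite{M,CZ}, and is central to \cite{PZ2}. Describing a
geodesic polygon by products of signs is standard for indefinite theta series;
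see \cite{Z,ABMP} and especially \cite{FK}, of whose polygon formula \eqref{E3}
below is a variant. What we believe to be new is the function $f$ and its use
here. We establish its two properties in Section~\ref{S2} (Theorem~\ref{T4}), and
deduce Theorem~\ref{T3} and the tessellation in Section~\ref{S3}.

\section{An identity between signs}\label{S2}

We use the matrices $S=\sm0{-1}10$, $U=\sm01{-1}{-1}$ and $T=SU=\sm1101$. The sign
of $U$ is chosen so that $1+U+U^2=0$ and $U^3=1$. For $N=\sm abcd\in\GL_2^+(\R)$
define
\[
f(N)\;=\;\tfrac14\bigl(\sgn(d-a)-\sgn d\bigr)\bigl(\sgn c-\sgn(b+c)\bigr)\;.
\]
Like $\a$, this function takes the same value at $N$ and $-N$.

\begin{theorem}\label{T4}
Every $N\in\GL_2^+(\R)$ satisfies
\[
f(N)+f(NS)=0\qquad\text{and}\qquad
\sum_{k=0}^2\a(NU^k)=\sum_{k=0}^2f(NU^k)\;.
\]
\end{theorem}

\begin{proof}
Replacing $N$ by $NS=\sm b{-a}d{-c}$ interchanges the two factors of $f$ and
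changes the sign of one of them. This is the first identity.

For the second, we express $\a$ through the three linear forms
\[
u=d-a\;,\qquad v=a+c-d\;,\qquad w=-b-c\;,
\]
noting that $u+v=c$. Let $\eps(N)$ be $1$ if $v=w=0$, and $0$ if not. Suppose that
$c>0$. The inequalities $u,v,w\ge0$ say that $0\le u\le c\le-b$, and they force $N$
to be elliptic, since they imply
\begin{equation}\label{E2}
(\tr N)^2-4\det N\;=\;u^2+4bc\;\le\;-3c^2\;.
\end{equation}
For elliptic $N$, the equation $cz_N^2+uz_N-b=0$ gives
\[
-\Re z_N=\frac u{2c}\;,\qquad \Re z_N+\frac12=\frac v{2c}\;,\qquad
|z_N|^2-1=\frac wc\;,
\]
so $u,v,w\ge0$ are the conditions imposed by the three sides of $\F^-$. It
follows that
\begin{equation}\label{E3}
\a(N)\;=\;\tfrac14(\sgn u+\sgn v)(\sgn c+\sgn w)-\tfrac1{12}\,\eps(N)\;.
\end{equation}
Indeed, as $u+v>0$, the first term on the right vanishes unless $u,v,w\ge0$, and
is then $1$, $1/2$ or $1/4$ according as $z_N$ is in the interior, on a side or at
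a corner. The second term lowers $1/4$ to $1/6$ at the corner $e^{2\pi i/3}$.
Formula~\eqref{E3} extends to $c<0$, both sides being even in $N$. It also holds
for $c=0$: then $N$ is not elliptic, $\sgn u+\sgn v=0$, and $\eps(N)=1$ exactly
when $N$ is scalar.

Subtracting $f$ from \eqref{E3}, we find
\begin{equation}\label{E4}
4(\a-f)(N)\;=\;(\sgn v+\sgn d)(\sgn c+\sgn w)-\tfrac13\,\eps(N)\;.
\end{equation}
For $k\in\Z/3\Z$, let $c_k,d_k,v_k,w_k$ be the values of $c,d,v,w$ at $NU^k$. From
$NU=\sm{-b}{a-b}{-d}{c-d}$ and from $1+U+U^2=0$ we get
\[
d_k=-c_{k+1}\;,\qquad v_k=w_{k-1}\;,\qquad c_0+c_1+c_2=w_0+w_1+w_2=0\;.
\]
In particular $\eps=\eps(NU^k)$ does not depend on $k$: it is $1$ precisely when
all three $w_k$ vanish. The $c_k$ do not all vanish, because $N$ is invertible. Put
$p_k=\sgn c_k$ and $q_k=\sgn w_k$. Then \eqref{E4} yields
\begin{align*}
4\sum_k(\a-f)(NU^k)&\;=\;\sum_k(q_{k-1}-p_{k+1})(p_k+q_k)-\eps\\
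&\;=\;\sum_kq_{k-1}q_k-\sum_kp_kp_{k+1}-\eps\;,
\end{align*}
the mixed terms cancelling after a shift of $k$. Three real numbers with sum zero,
not all zero, have signs $(+,-,+)$, $(+,-,-)$ or $(+,-,0)$ in some order, so the
pairwise products of their signs add up to $-1$. The last expression is therefore
$(\eps-1)+1-\eps=0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S3}

We regard the elements $N=\sm abcd$ of $M\G$ as matrices up to sign. The bottom
row of $M\g$ is that of $\g$, so $c$ and $d$ are integers. The elements with $c=0$
are
\[
M_j=MT^j=\sm y{x+jy}01\qquad(j\in\Z)\;,
\]
and those with $d=0$ are the $M_{j-1}S$. Since $M_j=M_{j-1}SU$, the matrices $M_j$
and $M_{j-1}S$ lie in the same triple $\{N,NU,NU^2\}$.

Partition $M\G$ into such triples. (Regrouping is harmless, because $\a\ge0$
except at the scalar matrix, of which there is at most one.) By Theorem~\ref{T4} we
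may replace $\a$ by $f$ on each triple, and $f(M_{j-1}S)=-f(M_{j-1})$. Hence
\begin{equation}\label{E5}
\sum_{\g\in\G}\a(M\g)\;=\;\sum_{\substack{N\in M\G\\ cd\ne0}}f(N)
\;+\;\sum_{j\in\Z}\bigl(f(M_j)-f(M_{j-1})\bigr)\;,
\end{equation}
provided that both sums on the right have finitely many nonzero terms. We check
this as we evaluate them.

If $f(N)\ne0$, then $\sgn(d-a)\ne\sgn d$ and $\sgn(b+c)\ne\sgn c$, so that
$ad\ge d^2$ and $-bc\ge c^2$. When $c$ and $d$ are nonzero integers, the equation
$ad-bc=y$ then bounds all four entries by $y$ in absolute value, leaving finitely
many choices for the integral matrix $M^{-1}N$. The involution $N\mapsto NS$
preserves the condition $cd\ne0$ and changes the sign of $f$, so the first sum
is~$0$.

Finally, the definition of $f$ gives
\[
f(M_j)\;=\;\frac{1+\sgn(y-1)}4\,\sgn(x+jy)\;.
\]
As $j$ increases, $\sgn(x+jy)$ rises from $-1$ to $1$. So the second sum has at
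most two nonzero terms and telescopes to $\bigl(1+\sgn(y-1)\bigr)/2$. \qed

\medskip

The tessellation from which \cite{PZ1} starts can now be read off. For
$\g=\sm abcd\in\SL_2(\Z)$ with $c>0$, consider the half-strip
\[
\DD(\g)\;=\;\{(x,y)\in\R^2 : 0\le d-cx-ay\le c\le-dx-by\}\;.
\]

\begin{cor*}[{\cite[Theorem 4]{PZ1}}]
The sets $\DD(\g)$ have pairwise disjoint interiors, and their union is the
half-plane $y\ge1$.
\end{cor*}

\begin{proof}
The inequalities defining $\DD(\g)$ are $u,v,w\ge0$ for the matrix $M\g$, where
$M=\sm yx01$. They imply $y>0$, by the computation~\eqref{E2}. For $y>0$,
formula~\eqref{E3} shows that $(x,y)$ lies in $\DD(\g)$ if and only if
$\a(M\g)>0$, and in its interior if and only if $\a(M\g)=1$. The remaining terms
$\a(M_j)$ in Theorem~\ref{T3} are never positive, and they vanish if $y\ne1$. Thus
a point with $y<1$ lies in no $\DD(\g)$, and a point with $y\ge1$ lies in at least
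one. An interior point of $\DD(\g)$ must then have $y>1$. There the terms are
nonnegative with sum $1$, and $\a(M\g)=1$, so the point lies in no other
$\DD(\g')$.
\end{proof}

\end{document}
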